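\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\proj}{proj}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreminf}{Informal version of the main theorem}

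\title{\textbf{Hausdorff dimension of shrinking targets on irreducible non-conformal fractals in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a conformal expanding map, the dimension of the set of orbits that hit a sequence of shrinking balls infinitely often is given by a pressure equation of Hill and Velani. On self-affine sets, ball targets have been understood only for special diagonal systems, by means of a grid structure or of transversality in a parameter.

We solve the problem for every strongly separated planar self-affine set with strongly irreducible and proximal linear parts. The solution also covers non-linear $C^{1+\kappa}$ systems with an invariant cone and no invariant strong stable line field. The targets may be arbitrary relatively open sets $U_n$, and the dimension is the critical exponent of $\sum_n e^{nP(s)}\cH^s_\infty(U_n)$, where $P$ is the singular value pressure. For balls this gives a formula at every centre and every rate. For exponentially shrinking balls, the Hill--Velani equation holds outside a set of centres of less than full dimension. No parameter is assumed to be typical.
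\end{abstract}

\section{Introduction}

Given a self-map $T$ of a metric space and a sequence $(U_n)$ of subsets, the associated \emph{shrinking target set} is
\[
R^*((U_n))=\{x\mid T^n(x)\in U_n\text{ for infinitely many }n\}=\limsup_{n\to\infty}T^{-n}(U_n).
\]
The classical targets are balls $B(z,r_n)$, for which $R^*$ is a dynamical counterpart of the set of well approximable numbers. Its dimension theory begins with Hill and Velani \cite{HV95,HV97,HV99}. A recent account of the subject is the survey \cite{HHL}.

We work on the attractor $F$ of an iterated function system (IFS) $\{f_i\}$ whose pieces $f_i(F)$ are disjoint. The dynamics is the expanding map $E$ with inverse branches $f_i$. Suppose for a moment that the maps are conformal and $r_n=e^{-\tau n}$. Each branch of $E^{-n}$ then sends the target to a set resembling a ball, and covering by these sets leads to the equation
\begin{equation}\label{eq:HV}
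P(s)=\tau s,
\end{equation}
where $P(s)$ is the pressure of $-s\log|E'|$. Its root is the dimension of $R^*$ for every centre; see \cite{HV97,AB}.

Without conformality the pre-images are long and thin, and much less is known. Koivusalo and Ram\'irez \cite{KR} and B\'ar\'any and Troscheit \cite{BT} treated affine systems with typical translations, with cylinder sets in place of balls. For balls, B\'ar\'any and Rams \cite{BR} dealt with Bedford--McMullen carpets. Jordan and Koivusalo \cite{JK} went beyond grids by studying the one-parameter family of diagonal systems of Przytycki and Urba\'nski \cite{PU}. They found three different dimension values, depending on the rate and on the centre. The value at typical centres was obtained for almost every parameter in an interval of transversality.

The dimension of the attractor itself is far better understood. B\'ar\'any, Hochman and Rapaport \cite{BHR} proved that it is the zero of Falconer's singular value pressure \cite{Fal} for every strongly separated, strongly irreducible and proximal planar affine system. Li, Pan, Tong and Xu \cite{LPTX} have since studied the corresponding question for non-linear planar systems. Such results do not settle the shrinking target problem. The pre-image of a ball is exponentially smaller than the cylinder containing it, so one needs to know how the points of $E^{-n}(z)$ are distributed far below the scale of the cylinders. This is the place where transversality enters in \cite{JK}.

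In this article we solve the shrinking target problem for all of these affine systems, and for a large non-linear class. The precise statements are Theorems \ref{thm:main} and \ref{thm:balls}.

\begin{theoreminf}
Consider a strongly separated planar IFS, affine or non-linear, which is irreducible in the sense of Definition \ref{def:irr}.
\begin{itemize}
\item[(1)] For all open targets $U_n\subset F$, the dimension of $R^*((U_n))$ is the critical exponent of the series $\sum_n e^{nP(s)}\cH^s_\infty(U_n)$.
\item[(2)] For the balls $B(z,e^{-\tau n})$, let $s$ be the root of \eqref{eq:HV}. If $s\le1$, the dimension is $s$ for every $z\in F$. If $s>1$, this is so for all $z$ outside a set of zero $s$-dimensional Hausdorff measure.
\end{itemize}
\end{theoreminf}

The proof follows a Frostman measure on the target as it is pulled back along random branches of $E$. We show that, once a small amount of mass is discarded, its Frostman constant improves at the rate given by the pressure. The directions of strongest contraction of the random branches play the part of a typical parameter. A second argument shows that an orbit can leave an arbitrary target and resume random behaviour with no loss of dimension, so that the construction can be repeated.

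For the first step we need a bound on the mass of a strip in a random direction, Proposition \ref{prop:strips}. It is a variant of the planar restricted projection theorem of Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, which builds on work of Orponen and Shmerkin \cite{OS}. We give a different and self-contained proof, by differentiating the entropy of a smoothed projection twice with respect to the direction. Gaussian smoothing was used for self-similar measures by Kittle \cite{Kit}, and the comparison of two nearby directions is in the spirit of the high entropy method \cite{EK}. B\'enard and He \cite{BH} propagate Frostman bounds along random walks on homogeneous spaces through estimates for rectangles. We also borrow the passage to positive subsystems from \cite{MS} and the idea of local entropy averages from \cite{HS}. For Hausdorff content and related quantities in the study of limsup sets, see \cite{KRams,He}.

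\section{Problem set-up and statement of results}\label{sec:setup}

Let $\Omega\subset\R^2$ be compact and convex with non-empty interior, and let $0<\kappa\le1$. Let $\{f_i\}_{i\in\mathcal A}$ be a finite family of at least two maps $\Omega\to\Omega$, each the restriction of a $C^{1+\kappa}$ diffeomorphism defined near $\Omega$. We assume that $\|Df_i\|\le\bar\alpha<1$ on $\Omega$, for some inner product norm. Let $F=\bigcup_if_i(F)$ be the attractor. The \emph{strong separation condition} is assumed throughout: the sets $f_i(F)$ are pairwise disjoint. Define $E:F\to F$ by $E=f_i^{-1}$ on $f_i(F)$. From now on $R^*$ refers to this map.

\begin{definition}\label{def:irr}
We call the IFS \emph{irreducible} if it satisfies one of the following conditions.
\begin{itemize}
\item[(A)] The maps are affine, their linear parts preserve no finite union of lines through the origin, and some product of the linear parts has eigenvalues of different moduli.
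\item[(B)] In some basis, all entries of $Df_i(x)$ are positive for all $i$ and all $x\in\Omega$. Moreover, there is no continuous field $(L(x))_{x\in F}$ of lines, of negative slope in this basis, with $Df_i(x)L(x)=L(f_i(x))$ for all $i$ and all $x\in F$.
\end{itemize}
\end{definition}

Condition (A) is strong irreducibility and proximality, as in \cite{BHR}. Condition (B) allows non-linear maps, and also triangular affine maps.

For a finite word $w=w_1\dots w_n$ over $\mathcal A$, write $|w|=n$ and $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. Put
\[
\alpha_1(w)=\max_{x\in\Omega}\|Df_w(x)\|,\qquad \alpha_2(w)=\min_{x\in\Omega}\|Df_w(x)^{-1}\|^{-1}.
\]
Let $\phi^s(w)=\alpha_1(w)^s$ for $0\le s\le1$, and $\phi^s(w)=\alpha_1(w)\alpha_2(w)^{s-1}$ for $1\le s\le2$. The \emph{pressure} and the \emph{Hausdorff content} are
\[
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\phi^s(w),\qquad
\cH^s_\infty(U)=\inf\Big\{\sum_j(\diam V_j)^s\Bigm| U\subset\bigcup_jV_j\Big\}.
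\]

\begin{theorem}\label{thm:main}
Suppose that the IFS is irreducible. For every sequence $(U_n)$ of non-empty relatively open subsets of $F$,
\[
\dimH R^*((U_n))=\sup\Big\{s\in[0,2]\Bigm|\sum_{n=1}^\infty e^{nP(s)}\cH^s_\infty(U_n)=\infty\Big\}.
\]
Moreover, the dimension of a countable intersection of such shrinking target sets is the infimum of their dimensions.
\end{theorem}

Thus the shape of a target, and its position relative to the contracting directions, matter only through its content. The case $U_n=F$ says that $\dimH F$ is the zero of $P$, and we claim no novelty for this case.

For $0<\tau<\infty$, let $s(\tau)$ be the root of \eqref{eq:HV}. Then $0<s(\tau)<\dimH F$. Write $R^*(z,(r_n))$ for the shrinking target set of the open balls $B(z,r_n)\cap F$. Theorem \ref{thm:main} gives its dimension for every $z\in F$, and has the following consequence.

\begin{theorem}\label{thm:balls}
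Suppose that the IFS is irreducible, and that $\tau=\liminf_{n\to\infty}-\frac1n\log r_n$ lies in $(0,\infty)$.
\begin{itemize}
\item[(1)] For every $z\in F$ we have $\min\{1,s(\tau)\}\le\dimH R^*(z,(r_n))\le s(\tau)$.
\item[(2)] If $\nu$ is an exact dimensional probability measure on $F$ of dimension at least $s(\tau)$, then $\dimH R^*(z,(r_n))=s(\tau)$ for $\nu$-almost every $z$.
\item[(3)] If $-\frac1n\log r_n\to\tau$, then $\dimH R^*(z,(r_n))=s(\tau)$ for all $z\in F$ outside a set of zero $s(\tau)$-dimensional Hausdorff measure.
\end{itemize}
\end{theorem}

For cylinder targets we obtain a planar counterpart of the results of \cite{KR,BT}, without typical translations.

\begin{theorem}\label{thm:cyl}
Suppose that the IFS is irreducible. For every sequence of words $(q_n)$,
\[
\dimH R^*((f_{q_n}(F)))=\sup\Big\{s\in[0,2]\Bigm|\sum_{n=1}^\infty e^{nP(s)}\phi^s(q_n)=\infty\Big\}.
\]
\end{theorem}

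Some irreducibility is necessary, since for most Bedford--McMullen carpets the formula of Theorem \ref{thm:main} fails already for $U_n=F$. Our results do not cover diagonal systems, and in particular not the Przytycki--Urba\'nski systems themselves. However, after an arbitrarily small shear, the three values found in \cite{JK} appear for \emph{every} parameter, including reciprocals of Pisot numbers.

\begin{corollary}\label{cor:PU}
Let $\lambda\in(\frac12,1)$, $\gamma\in(0,1)$ and $c>0$, and consider
\[
f_0(x,y)=(\lambda x,\tfrac y2),\qquad f_1(x,y)=(\lambda x+cy+1-\lambda,\tfrac{y+1}2).
\]
Write $d(z)=\dimH R^*(z,(\gamma^n))$.
\begin{itemize}
\item[(1)] If $2\lambda\gamma\le1$, then $d(z)=-\log2/\log(\lambda\gamma)$ for every $z\in F$.
\item[(2)] If $2\lambda\gamma>1$, then $d(0)=2+\frac{\log\lambda}{\log2}-\frac{\log\gamma}{\log(\lambda\gamma)}$.
\item[(3)] If $2\lambda\gamma>1$, then $d(z)=\frac{2\log2+\log\lambda}{\log(2/\gamma)}$ for all $z\in F$ outside a set of dimension less than $\dimH F$.
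\end{itemize}
\end{corollary}

The value in (2) is smaller than the one in (3), so exceptional centres do occur in Theorem \ref{thm:balls}.

The article is arranged as follows. Section \ref{sec:prel} collects geometric facts and introduces the subsystems that we use. Section \ref{sec:upper} proves the upper bound in Theorem \ref{thm:main}. The lower bound occupies Sections \ref{sec:strips}, \ref{sec:pull} and \ref{sec:cantor}. The remaining statements are deduced in Section \ref{sec:balls}.

\section{Preliminaries}\label{sec:prel}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on the IFS, and on the exponents and the subsystem fixed at that point. They never depend on words, targets, measures or radii. The push-forward of a measure $\eta$ by $f$ is $f\eta$, and its total mass is $|\eta|$.

Call a $2\times2$ matrix \emph{$M$-positive} if its entries are non-zero and of one sign, and the ratio of any two is at most $M$. A product of any number of $M$-positive matrices is $M^2$-positive. Indeed, ratios within a column are controlled by the first factor, and ratios within a row by the last.

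For an $M$-positive matrix $A$, define $G_A:[0,\infty)\to[1/M,M]$ by requiring that the row vector $(1,\theta)A$ be a multiple of $(1,G_A(\theta))$. Then $G_{AB}=G_B\circ G_A$, and a direct computation gives
\begin{equation}\label{eq:proj}
|G_A(\theta)-G_A(\theta')|\asymp\frac{|\det A|}{\|A\|^2}\,|\theta-\theta'|\qquad(\theta,\theta'\in[0,M]).
\end{equation}
Also, $G_A$ contracts the Hilbert metric $|\log(\theta/\theta')|$ by a factor less than $1$ depending only on $M$. So if $A$ is a product of $k$ such matrices, then both the diameter of the range of $G_A$ and the ratio $|\det A|/\|A\|^2$ are exponentially small in $k$.

\begin{lemma}\label{lem:positive}
There are a basis of $\R^2$, numbers $M$ and $j_0$, and a set $\cP$ of non-empty words closed under concatenation, with the following properties.
\begin{itemize}
\item[(1)] $Df_w(x)$ is $M$-positive for all $w\in\cP$ and $x\in\Omega$.
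\item[(2)] For every word $q$ there are words $c,c'$ of length $j_0$ with $cqc'\in\cP$.
\item[(3)] There are $a,a'\in\cP$ of equal length such that $|G_{Df_a(x)}(\theta)-G_{Df_{a'}(x)}(\theta')|\ge1/M$ for all $x\in\Omega$ and $\theta,\theta'\ge0$.
\end{itemize}
\end{lemma}

Given (1), we can put $\theta_w(x)=G_{Df_w(x)}(0)$ for $w\in\cP$. The first row of $Df_w(x)$ is then a multiple of $(1,\theta_w(x))$. For a left-infinite concatenation $\omega=\cdots w_2w_1$ of words of $\cP$, the functions $\theta_{w_k\cdots w_1}$ converge uniformly to a continuous function $\theta_\omega$, and
\begin{equation}\label{eq:cocycle}
\theta_{\omega v}(x)=G_{Df_v(x)}\big(\theta_\omega(f_v(x))\big)\qquad(v\in\cP).
\end{equation}

\begin{proof}
In case (B), let $\cP$ consist of all non-empty words. Then (1) and (2) are clear. If $\theta_\omega(x)$ did not depend on $\omega$ for any $x\in F$, then by \eqref{eq:cocycle} the kernels of the row vectors $(1,\theta_\omega(x))$ would form a line field of the excluded kind. So $\theta_\omega\ne\theta_{\omega'}$ at some point of $F$, for some $\omega,\omega'$. By continuity this holds on all of some $f_v(\Omega)$. Hence $\theta_{\omega v}-\theta_{\omega'v}$ has no zero on the compact set $\Omega$. Take for $a,a'$ sufficiently long final segments of $\omega v$ and $\omega'v$, and increase $M$.

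In case (A), write $A_w=Df_w$. Choose $g$ so that $A_g$ has eigenvectors $e,e'$, where the eigenvalue $\xi$ of $e$ has the strictly larger modulus. Let $\ell$ be the linear functional with $\ell e=1$ and $\ell e'=0$. In the basis $e\pm e'$, the matrices $\xi^{-k}A_g^k$ converge to the matrix $e\ell$, all of whose entries are $\frac12$. Therefore
\begin{equation}\label{eq:sandwich}
\xi^{-2k}A_g^kBA_g^k=(\ell Be)\,e\ell+o(\|B\|)\qquad(k\to\infty),
\end{equation}
uniformly in the matrix $B$. Let $\cP$ consist of all concatenations of words whose matrices are $2$-positive. Then (1) holds.

The vectors $A_de$ with $|d|=|g|$ span the plane. Otherwise they would all be parallel to $e$, and the line through $e$ would have a finite orbit. In the same way the functionals $\ell A_d$ span the dual plane. Thus $B\mapsto\max_{|d|=|d'|=|g|}|\ell A_dBA_{d'}e|$ is a norm. By \eqref{eq:sandwich}, (2) holds with $c=g^kd$ and $c'=d'g^k$, for a fixed large $k$.

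Finally, the direction of $\ell$ has an infinite orbit. So there is a word $d$ for which $\ell A_de\ne0$ and $\ell A_d$ is not parallel to $\ell$. For large $k$, both $g^k$ and $g^kdg^k$ belong to $\cP$. The first fixes the direction of $\ell$ and the second does not, so the corresponding maps $G$ have different fixed points. High powers of these two words, of equal length, satisfy (3) after increasing $M$.
\end{proof}

From now on, coordinates and dyadic squares refer to this basis, and $\proj_1$ is the first coordinate. We keep the original norm, which is comparable to the maximum of the coordinates.

\begin{lemma}\label{lem:geom}
The following hold for all words $w$ and all $x,y\in\Omega$.
\begin{itemize}
\item[(1)] The singular values of $Df_w(x)$ are comparable to $\alpha_1(w)$ and $\alpha_2(w)$, and $\|Df_w(x)-Df_w(y)\|\lesssim|x-y|^\kappa$. If $v,w\in\cP$, then $\alpha_i(vw)\asymp\alpha_i(v)\alpha_i(w)$ for $i=1,2$.
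\item[(2)] $\alpha_2(w)|x-y|\lesssim|f_w(x)-f_w(y)|\le\alpha_1(w)|x-y|$. In particular, $\dist(f_{wi}(F),f_{wj}(F))\gtrsim\alpha_2(w)$ for distinct letters $i,j$.
\item[(3)] If $w\in\cP$, and $q$ is in $\cP$ or is empty, then
\[
|f_w(x)-f_w(y)|\lesssim\frac{|\proj_1(f_{qw}(x)-f_{qw}(y))|}{\alpha_1(q)}+\alpha_2(w)|x-y|.
\]
\item[(4)] If $V\subset\Omega$ and $\rho\ge\alpha_2(w)\diam V$, then every subset of $f_w(V)$ of diameter at most $r$ can be covered by $O(1+r/\rho)$ balls of radius $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|w|$. We have $f_w(x)-f_w(y)=A(x-y)$, where $A=A_w(x,y)=A_1\cdots A_n$ and $A_j$ is the average of $Df_{w_j}$ over the segment joining the images of $x$ and $y$ under $f_{w_{j+1}\dots w_n}$. For $x=y$ this matrix is $Df_w(x)$. In case (A) it is constant, and (1) and (2) are immediate.

In case (B), changing the pair $(x,y)$ changes each entry of $A_j$ by a factor $\exp O(\bar\alpha^{\kappa(n-j)})$. As all entries are positive, the entries of $A$ change by a bounded factor. Hence $\|A\|\asymp\alpha_1(w)$, and we may take $M$ so that $A$ is $M$-positive. The same estimate holds for $|\det A_j|$ when $n-j$ exceeds a constant, and the remaining determinants are bounded. So $|\det A|\lesssim\alpha_1(w)\alpha_2(w)$, with comparability when $x=y$, or when boundedly many final factors are omitted. Since each $f_i$ is bi-Lipschitz, (2) follows. The H\"older bound in (1) comes from replacing the factors one at a time. The last claim of (1) holds because the norm is multiplicative up to a constant on $M$-positive matrices.

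For (3), the second column of $A$ differs from a multiple of the first by $O(|\det A|/\|A\|)$. Hence $f_w(x)-f_w(y)=te+O(\alpha_2(w)|x-y|)$ for some $t\in\R$, where $e$ is a unit vector with comparable positive coordinates. The matrix $A'=A_q(f_w(x),f_w(y))$ satisfies $|\proj_1A'e|\asymp\|A'\|\asymp\alpha_1(q)$. Applying $\proj_1A'$ gives the required bound on $|t|$.

In case (A), (4) holds because $f_w(V)$ lies in a strip of width $2\rho$. In case (B), cut the set according to the value of $\proj_1$, using intervals of length $\rho$. By (3) with $q$ empty, each piece has diameter $O(\rho)$.
\end{proof}

By (1), $\phi^s$ is submultiplicative up to a constant, so $P$ is well defined. It is continuous and strictly decreasing. For $x_0\in F$ and a small fixed $r$, the sets $f_w(B(x_0,r)\cap\Omega)$ with $|w|=n$ are disjoint. Comparing areas gives
\begin{equation}\label{eq:area}
\sum_{|w|=n}\alpha_1(w)\alpha_2(w)\lesssim1.
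\end{equation}
Thus $P(2)\le0<P(0)$, and $s(\tau)$ is well defined.

\begin{definition}\label{def:family}
A \emph{twisting family} is a set $\Gamma=\{ua,ua'\mid u\in\Gamma_0\}$, where $\Gamma_0\subset\cP$ is a non-empty set of words of equal length and $a,a'$ are as in Lemma \ref{lem:positive}. We attach to it the following objects:
\begin{itemize}
\item the length $N$ of its words, and its entropy $h=\log\#\Gamma$;
\item the operator $\cT\eta=\frac1{\#\Gamma}\sum_{w\in\Gamma}f_w\eta$, and the probability measure $\mu=\cT\mu$;
\item the exponents $\chi_1<\chi_2$, where $\chi_i$ is the limit in probability of $-\frac1k\log\alpha_i(w)$ for $w$ uniform in $\Gamma^k$;
\item the function $\chi(s)=\min\{s,1\}\chi_1+\max\{s-1,0\}\chi_2$.
\end{itemize}
\end{definition}

The exponents exist by the subadditive ergodic theorem, and they are distinct by the remark after \eqref{eq:proj}. By \eqref{eq:area} we have $h\le\chi(2)$.

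\begin{definition}
A probability measure $\nu$ on $[0,M]$ is \emph{$M$-diffuse} if for every $\delta\in(0,1]$ there are random variables $\theta,\theta'$, each with law $\nu$, such that $\delta/M\le|\theta-\theta'|\le M\delta$ almost surely.
\end{definition}

\begin{lemma}\label{lem:diffuse}
Let $\Gamma$ be a twisting family, and let $\omega=\cdots w_2w_1$ with the $w_j$ independent and uniform in $\Gamma$. There is $M'$ such that the law of $\theta_\omega(x)$ is $M'$-diffuse for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Given $\delta$, let $j\ge0$ be least such that $v=w_j\cdots w_1$ satisfies $\alpha_2(v)/\alpha_1(v)\le\delta$. This ratio is then comparable to $\delta$. Obtain $\omega'$ from $\omega$ by exchanging $a$ and $a'$ at the end of $w_{j+1}$. This does not alter $j$, so it is a measure preserving involution. By \eqref{eq:proj}, \eqref{eq:cocycle} and Lemma \ref{lem:positive}(3), we have $|\theta_\omega(x)-\theta_{\omega'}(x)|\asymp\delta$.
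\end{proof}

\section{Upper bound}\label{sec:upper}

Let $V\subset F$ have diameter $d$. The set $f_w(V)$ has diameter at most $\alpha_1(w)d$. By Lemma \ref{lem:geom}(4), it is also covered by $O(\alpha_1(w)/\alpha_2(w))$ balls of radius $\alpha_2(w)d$. Use the first cover when $s\le1$ and the second when $s>1$, for each member of a cover of a set $U\subset F$. This gives
\begin{equation}\label{eq:content}
\cH^s_\infty(f_w(U))\lesssim\phi^s(w)\cH^s_\infty(U).
\end{equation}
Since $F$ is bounded, we also have $\cH^{s'}_\infty(U)\lesssim\cH^s_\infty(U)$ for $s<s'$. So if the series in Theorem \ref{thm:main} converges at $s$, it converges at every larger exponent. Moreover, for $s<s'\le2$ the inequality $P(s')<P(s)$ yields
\[
\cH^{s'}_\infty(E^{-n}(U_n))\lesssim\sum_{|w|=n}\phi^{s'}(w)\cH^{s'}_\infty(U_n)\lesssim e^{nP(s)}\cH^s_\infty(U_n).
\]
Summing over $n\ge n_0$ and letting $n_0\to\infty$ shows that $\cH^{s'}_\infty(R^*((U_n)))=0$. This proves the upper bound, and hence also the upper bound for intersections.

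\section{Lower bound in Theorem \ref{thm:main}: The mass of a strip}\label{sec:strips}

This section does not involve the IFS, and its constants depend only on $M$. The first lemma says that, for most directions, a point at which the projected density is large has its position along the fibre nearly determined by its projection.

\begin{lemma}\label{lem:gauss}
Let $(X,Y)$ be a random point of $[0,1]^2$, and let $Z$ be an independent standard Gaussian. For $\theta\in[0,M]$ and $u\ge0$ put
\[
\sigma=e^{-u},\qquad T=X+\theta Y+\sigma Z.
\]
Let $p(t)$ be the density of $T$, and let $V(t)=\Var(Y\mid T=t)$. If $\nu$ is $M$-diffuse and $u\ge1$, then
\[
\int\EE\big[V(T)\log^+p(T)\big]\dd\nu(\theta)\lesssim u^{3/4}.
\]
\end{lemma}

\begin{proof}
We prove the bound at $u=u_0$, and let $u$ vary in $[0,u_0]$. Primes denote derivatives in $t$. Inside an expectation or the $L^2$ norm $\|\cdot\|_2$, functions of $t$ are evaluated at $T$. The densities that we differentiate are Gaussian convolutions of compactly supported measures, which justifies the differentiations and integrations by parts. Put
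\[
S=p'/p,\qquad R_j(t)=\EE[Y^j\mid T=t],\qquad Q(\theta,u)=\sigma^2\,\EE[VS^2].
\]
Differentiating the Gaussian kernel shows that
\begin{equation}\label{eq:hermite}
\sigma^i(R_jp)^{(i)}/p=(-1)^i\,\EE[Y^j\mathrm{He}_i(Z)\mid T],
\end{equation}
where $\mathrm{He}_i$ is the $i$-th Hermite polynomial. In particular $\sigma S=-\EE[Z\mid T]$ and $\sigma R_1'=-\Cov(Y,Z\mid T)$. Hence $\|\sigma S\|_2\le1$ and $\|\sigma R_1'\|_2\le1$.

\medskip\noindent\emph{Step 1: conditional expectations vary slowly at most scales.}
The density satisfies the heat equation in the form $\partial_up=-\sigma^2p''$. Suppose that $0\le R\le1$, and that $Rp$ satisfies the same equation for $0<u<u_0$. Then
\[
\partial_u\int R^2p=-\sigma^2\int\big(2R(Rp)''-R^2p''\big)=2\|\sigma R'\|_2^2 .
\]
Since $0\le\int R^2p\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:slow}
\int_0^{u_0}\|\sigma R'\|_2\dd u\le\sqrt{u_0}.
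\end{equation}
This applies to $R_1$ and $R_2$. So $\Delta(\theta,u)=\|\sigma R_1'\|_2+\|\sigma R_2'\|_2$ satisfies $\int_0^{u_0}\Delta\dd u\le2\sqrt{u_0}$ for each $\theta$.

\medskip\noindent\emph{Step 2: entropy is almost convex in the direction.}
Fix $u$, and let $H(\theta)=-\int p\log p$. We have $\partial_\theta^jp=(-1)^j(R_jp)^{(j)}$. Integrating by parts and using $V=R_2-R_1^2$, we find
\begin{align*}
\partial_\theta H&=\EE[R_1'],\\
\partial_\theta^2H&=\int(R_2p)'S-\int\frac{((R_1p)')^2}{p}
=\EE\big[VS^2+(R_2'-2R_1R_1')S-(R_1')^2\big],\\
\partial_\theta^3H&=-\int(R_3p)''S-3\int\frac{\partial_\theta p\,\partial_\theta^2p}{p}+\int\frac{(\partial_\theta p)^3}{p^2}.
\end{align*}
For $i\le2$, the right side of \eqref{eq:hermite} has bounded third moment. It follows that
\[
\sigma|\partial_\theta H|\le\Delta,\qquad\sigma^2\partial_\theta^2H\ge Q-3\Delta,\qquad\sigma^3|\partial_\theta^3H|\lesssim1 .
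\]
Let $0<\zeta\le1$, and take the pair $\theta,\theta'$ given by diffuseness for $\delta=\zeta\sigma$. Then $H(\theta')-H(\theta)$ has mean zero. Taylor's formula at $\theta$ therefore gives
\[
0\ge\frac{\zeta^2}{2M^2}\int Q\dd\nu-C\zeta\int\Delta\dd\nu-C\zeta^3 .
\]
Integrate in $u$, use Step 1, and choose $\zeta=u_0^{-1/4}$. We obtain
\begin{equation}\label{eq:Q}
\int_0^{u_0}\!\!\int Q\dd\nu\dd u\lesssim\zeta^{-1}\sqrt{u_0}+\zeta u_0\lesssim u_0^{3/4}.
\end{equation}

\medskip\noindent\emph{Step 3: integration over the scales.}
Fix $\theta$, and indicate the value of $u$ by a subscript. For $u<u_0$, realise $T_u$ as $T_{u_0}$ plus an independent Gaussian. Put
\[
\psi=V_{u_0}\mathbf 1_{\{p_{u_0}\ge1\}},\qquad W_u(t)=\EE[\psi(T_{u_0})\mid T_u=t].
\]
The function $W_up_u$ is a Gaussian convolution of the compactly supported function $\psi p_{u_0}$, and it solves the heat equation. So \eqref{eq:slow} applies to $W$. Since $Y$ and $T_u$ are conditionally independent given $T_{u_0}$, the law of total variance gives $W_u\le V_u$. Consequently $I(u)=\int W_up_u\log p_u$ satisfies
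\[
\partial_uI=-\sigma^2\int\big((Wp)''\log p+Wp''\big)=\sigma^2\,\EE[WS^2+2W'S]\le Q+2\|\sigma W'\|_2 .
\]
We have $I(0)\le0$, because $p_0<1$. By dominated convergence, $I(u)$ tends to $\EE[V_{u_0}\log^+p_{u_0}]$ as $u\uparrow u_0$. This expectation is thus at most $\int_0^{u_0}Q\dd u+2\sqrt{u_0}$, and \eqref{eq:Q} finishes the proof.
\end{proof}

Write $\pi_\theta(x)=x_1+\theta x_2$, and let $D_j(x)$ be the dyadic square of side $2^{-j}$ containing $x$.

\begin{proposition}\label{prop:strips}
Let $0<\epsilon<1$, and let the integer $L$ be sufficiently large in terms of $M$ and $\epsilon$. Let $\nu$ be $M$-diffuse and let $\eta$ be a probability measure on $[0,1)^2$. Put
\[
S_\theta(x)=\{y\in[0,1)^2\mid\lfloor2^L\pi_\theta(y)\rfloor=\lfloor2^L\pi_\theta(x)\rfloor\}.
\]
Then, for $(\theta,x)$ in a set of $\nu\times\eta$ measure at least $1-\epsilon$,
\[
\eta(S_\theta(x))\le2^{\epsilon L}\max_{0\le j\le L}2^{j-L}\eta(D_j(x)).
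\]
\end{proposition}

\begin{proof}
We first discretise Lemma \ref{lem:gauss}. Let $I$ be an interval of length $\sigma$, and write $I$ also for the event $X+\theta Y\in I$. The density $g_\sigma$ of $\sigma Z$ is at least $1/(5\sigma)$ on $[-\sigma,\sigma]$. So for $t\in I$ we have $p(t)\ge\PP(I)/(5\sigma)$ and
\[
p(t)V(t)=\min_c\EE\big[(Y-c)^2g_\sigma(t-X-\theta Y)\big]\ge\frac{\PP(I)\Var(Y\mid I)}{5\sigma}.
\]
Integrate over $I$, and sum over a partition of $\R$ into such intervals, which may depend on $\theta$. This gives
\begin{equation}\label{eq:discrete}
\int\sum_I\PP(I)\Var(Y\mid I)\log^+\frac{\PP(I)}{5\sigma}\dd\nu(\theta)\lesssim\Big(\log\frac1\sigma\Big)^{3/4}.
\end{equation}

Now let $(\theta,x)$ have law $\nu\times\eta$, and fix an integer $\ell$. Put $m_j=\eta(S_\theta(x)\cap D_j(x))$. Call $j$ \emph{heavy} if
\[
m_j>2^{\epsilon L/2}\,2^{j-L}\eta(D_j(x)).
\]
This can only happen when $L-j>\epsilon L/2$, and we may assume that $\epsilon L/2\ge\ell\ge2$.

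Fix such a $j$, and rescale $D_j(x)$ to the unit square. Let $v_j$ be the variance of the rescaled second coordinate under $\eta$ conditioned on $S_\theta(x)\cap D_j(x)$. Apply \eqref{eq:discrete} with $\sigma=2^{j-L}$ to the normalised restriction of $\eta$ to each square of generation $j$, and average over the squares. The logarithm is $\gtrsim\epsilon L$ when $j$ is heavy, so
\[
\EE[\mathbf 1_{\{j\text{ heavy}\}}v_j]\lesssim\epsilon^{-1}L^{-1/4}.
\]

Condition on $\theta$ and on the set $S_\theta(x)\cap D_j(x)$. The conditional mean of $\log_2(m_j/m_{j+\ell})$ is the Shannon entropy of the square $D_{j+\ell}(x)$, which takes at most $4^\ell$ values. By Chebyshev's inequality, the rescaled second coordinate is within $2^{-\ell}$ of its mean except with probability $4^\ell v_j$. When it is, $x$ lies in one of $O(1)$ squares, since the rescaled strip has width at most $2^{-\ell}$. The entropy is therefore at most $C+2\ell4^\ell v_j$, with $C$ independent of $\ell$. Summing over the multiples $j$ of $\ell$ in $[0,L]$, we get
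\[
\EE\sum_j\mathbf 1_{\{j\text{ heavy}\}}\log_2\frac{m_j}{m_{j+\ell}}
\le\Big(\frac L\ell+1\Big)\big(C+O(\ell4^\ell\epsilon^{-1}L^{-1/4})\big)\le\frac{\epsilon^2L}2,
\]
if first $\ell$ and then $L$ are chosen large. The terms are non-negative. By Markov's inequality, the sum is at most $\epsilon L/2$ with probability at least $1-\epsilon$. On this event, let $j$ be the first multiple of $\ell$ which is not heavy. Then $j\le L$ and
\[
\eta(S_\theta(x))=m_0\le2^{\epsilon L/2}m_j\le2^{\epsilon L}2^{j-L}\eta(D_j(x)).\qedhere
\]
\end{proof}

\section{Lower bound in Theorem \ref{thm:main}: Pulling back a measure}\label{sec:pull}

Fix a twisting family $\Gamma$ and an exponent $0<s\le2$ for which $g:=h-\chi(s)\ge0$. The Frostman constant of a measure $\eta$ above the scale $\rho_0$ is
\[
[\eta]_{s,\rho_0}=\sup\{\rho^{-s}\eta(B(x,\rho))\mid x\in\R^2,\ \rho\ge\rho_0\}.
\]
We show that $\cT$ essentially multiplies this constant by $e^{-g}$, until it reaches $1$.

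\begin{proposition}\label{prop:pull}
Let $0<\epsilon<1$ and $\Lambda>0$. The following holds for all sufficiently large $m$. For every probability measure $\eta$ on $F$ and every $\rho_0\in[e^{-\Lambda m},1]$, there is a measure $\eta'\le\cT^m\eta$ with $|\eta'|\ge1-\epsilon$ and
\[
[\eta']_{s,\rho_0}\le e^{\epsilon m}\max\{1,\ e^{-gm}[\eta]_{s,\rho_0}\}.
\]
\end{proposition}

We divide the $m$ iterations into a bounded number of short stages. Within one stage, a small ball meets only one branch, and that branch is nearly affine on its pre-image.

\begin{lemma}\label{lem:stage}
There is $C_0=C_0(\Gamma)$ such that the following holds for every $\delta>0$ and all sufficiently large $k$. If $\eta$ is a measure on $F$ with $|\eta|\le1$, and $\rho\le e^{-C_0k}$, then there is $\eta'\le\cT^k\eta$ with $|\eta'|\ge|\eta|-\delta$ such that
\[
\eta'(B)\le e^{-(g-\delta)k}[\eta]_{s,\rho}\,\rho^s
\]
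for every ball $B$ of radius $\rho$.
\end{lemma}

\begin{proof}
Let $\zeta\in(0,1)$ be small, and write $K=[\eta]_{s,\rho}$. For $i=1,2$, let $\rho_i$ be the least integer power of $2$ exceeding $\rho e^{(\chi_i+\zeta)k}$. Define $L$ by $2^L=\rho_2/\rho_1\asymp e^{(\chi_2-\chi_1)k}$. Choose $C_0$ so large that $\rho_2^{1+\kappa}\le\rho$, and that a ball of radius $\rho$ meets at most one of the sets $f_w(F)$, $w\in\Gamma^k$. The second requirement can be met by Lemma \ref{lem:geom}(2).

Let $\omega$ be as in Lemma \ref{lem:diffuse}, and put $w=w_k\cdots w_1$. In each dyadic square $D$ of side $\rho_2$ meeting $F$, fix a point $x_D\in F$. Cut $D$ into strips on which $\pi_{\theta_\omega(x_D)}$ ranges over intervals of length $\rho_1$, as in Proposition \ref{prop:strips}. A square of side $r\ge\rho$ has mass $O(Kr^s)$. By that proposition and Lemma \ref{lem:diffuse}, we can discard strips of expected total mass at most $\zeta$ so that every remaining strip has mass
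\begin{equation}\label{eq:light}
\lesssim2^{\zeta L}\max_{\rho_1\le r\le\rho_2}\frac{\rho_1}r\,Kr^s\lesssim e^{(\chi(s)+O(\zeta))k}K\rho^s .
\end{equation}
If $\alpha_i(w)\ge e^{-(\chi_i+\zeta)k}$ for $i=1,2$, let $\eta_\omega$ be the restriction of $\eta$ to the remaining strips. Otherwise let $\eta_\omega=0$. Set $\eta'=\EE[f_w\eta_\omega]$. Then $\eta'\le\cT^k\eta$, and $|\eta'|\ge|\eta|-2\zeta$ for large $k$.

Let $B$ have radius $\rho$. At most one value of $w$ contributes to $\eta'(B)$, and it has probability $e^{-hk}$. Fix $\omega$ ending in this word, with $\eta_\omega\ne0$. The set $F\cap f_w^{-1}(B)$ has diameter $\lesssim\rho/\alpha_2(w)\le\rho_2$, so it meets $O(1)$ squares $D$. If $x,y$ are points of this set in the same square, then Lemma \ref{lem:geom}(1) gives
\[
|Df_w(x_D)(x-y)|\le2\rho+O(\rho_2^{1+\kappa})\lesssim\rho .
\]
Looking at the first row, we get $|\pi_{\theta_w(x_D)}(x-y)|\lesssim\rho/\alpha_1(w)$. By \eqref{eq:proj} and \eqref{eq:cocycle}, we also have $|\theta_\omega(x_D)-\theta_w(x_D)|\lesssim\alpha_2(w)/\alpha_1(w)$. Since $|x-y|\lesssim\rho/\alpha_2(w)$, it follows that
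\[
|\pi_{\theta_\omega(x_D)}(x-y)|\lesssim\rho/\alpha_1(w)\le\rho_1 .
\]
So $F\cap f_w^{-1}(B)$ meets $O(1)$ strips. By \eqref{eq:light}, $\eta'(B)\lesssim e^{-(g-O(\zeta))k}K\rho^s$. Take $\zeta$ small and $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pull}]
Abbreviate $[\cdot]=[\cdot]_{s,\rho_0}$. Choose an integer $J\ge6(C_0+1)/\epsilon$, and let $k=\lfloor m/J\rfloor$. Consider the radii $\rho_0e^{i\epsilon k/12}$, $i=0,1,\dots$, which do not exceed $e^{-C_0k}$. Their number is bounded by some $J'$ independent of $m$. Let $\delta=\epsilon/(6JJ')$.

Given a measure $\xi$ on $F$ with $|\xi|\le1$, apply Lemma \ref{lem:stage} at each of these radii. Let $\xi'$ be the minimum of $\cT^k\xi$ and the resulting measures. Then $|\xi'|\ge|\xi|-\epsilon/J$. A radius in $[\rho_0,e^{-(C_0+1)k}]$ can be rounded up to one on our list, at the cost of a factor $e^{\epsilon k/6}$ in $\rho^s$. For larger radii we use $|\xi'|\le1$. Hence
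\[
[\xi']\le\max\{e^{2(C_0+1)k},\ e^{-gk+\epsilon k/3}[\xi]\}.
\]
Start from $\eta$ and repeat this $J$ times. Since $g\ge0$ and $2(C_0+1)k\le\epsilon m/3$, we obtain a measure below $\cT^{Jk}\eta$, of mass at least $1-\epsilon$, whose Frostman constant is at most
\[
e^{\epsilon m/3}\max\{e^{\epsilon m/3},\ e^{-gJk}[\eta]\}.
\]
Fewer than $J$ applications of $\cT$ remain. They cost a bounded factor, because the maps are bi-Lipschitz. For large $m$ this factor and $e^{gJ}$ are absorbed by $e^{\epsilon m/3}$.
\end{proof}

\section{Lower bound in Theorem \ref{thm:main}: The Cantor set}\label{sec:cantor}

Proposition \ref{prop:pull} handles the approach to a target. On leaving the target, an orbit has followed a long word over which we have no control. We therefore need a subsystem whose measure stays spread out after every such word, and not only after a typical one.

\subsection{Choice of the family}

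\begin{proposition}\label{prop:family}
Let $0<s<2$, $0<\delta<P(s)$ and $0<\beta<\min\{1,s\}$. There is a twisting family $\Gamma$ such that
\begin{itemize}
\item[(1)] $(\#\Gamma)^k\phi^s(v)\ge e^{kN(P(s)-\delta)}$ for all $k\ge0$ and $v\in\Gamma^k$;
\item[(2)] $f_q\mu(B)\lesssim(\rho/\alpha_1(q))^\beta$ for all $q\in\cP$ and all balls $B$ of radius $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary family.}
The words of length $n$ fall into $O(n)$ classes, on each of which $\phi^s$ varies by a factor of at most $2$. One class $\mathcal C$ satisfies $\#\mathcal C\cdot\min_{\mathcal C}\phi^s\ge e^{nP(s)-o(n)}$. Replace each $q\in\mathcal C$ by a word $cqc'\in\cP$, and append $a$ or $a'$. For large $n$, Lemma \ref{lem:geom}(1) shows that the resulting twisting family $\Theta$, with word length $N_0$, satisfies
\begin{equation}\label{eq:aux}
h-\chi(s)\ge N_0(P(s)-\delta/2)>0 .
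\end{equation}
In the rest of this proof $h$, $\chi_i$ and $\chi$ refer to $\Theta$, and $\mu_0$ is its measure. Let $d\in(s,2]$ solve $\chi(d)=h$, and put $\beta_0=\min\{1,d\}>\beta$. Checking the cases $d\le1$ and $d>1$ gives
\begin{equation}\label{eq:identity}
d\chi_2-h=\beta_0(\chi_2-\chi_1).
\end{equation}

\medskip\noindent\emph{Step 2: one block.}
Let $\epsilon>0$ be small and then let $K$ be large. Constants in $O(\epsilon)$ depend only on $\Theta$. Put
\[
L=\lceil K(\chi_2-\chi_1)/\chi_1\rceil,\qquad r=e^{-(\chi_2-\epsilon)K}.
\]
Apply Proposition \ref{prop:pull} to $\Theta$ and its invariant measure $\mu_0$. Use the exponent $d'=d-\epsilon/2$, for which $g=h-\chi(d')>0$, the scale $\rho_0=r$, and $m=\lceil(d'/g)\log(1/r)\rceil$. Trivially $[\mu_0]_{d',r}\le r^{-d'}\le e^{gm}$. With a sufficiently small error parameter, we obtain $\mu'\le\mu_0$ with $|\mu'|\ge1-\epsilon/4$ which gives mass at most $r^{d-\epsilon}$ to every ball of radius $r$.

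Call $(v,b)\in\Theta^K\times\Theta^L$ \emph{good} if
\[
\mu'(f_{vb}(F))\ge\tfrac12e^{-h(K+L)}\quad\text{and}\quad\max\{\alpha_2(v),\alpha_1(vb)\}\le re^{-\epsilon K/2}.
\]
The first condition fails for a proportion at most $\epsilon/2$ of the pairs. The second fails for a proportion tending to $0$, because $(K+L)\chi_1\ge K\chi_2$. So the proportion of good pairs is at least $1-\epsilon$.

Fix a point $\xi\in\R^2$, and call a word $w$ \emph{near} if $\dist(\xi,f_w(F))\le\alpha_1(w)$. Every prefix of a near word is near. Let $q\in\cP$ and $v\in\Theta^K$. Suppose that $(v,b)$ and $(v,b')$ are good, and that $qvb$ and $qvb'$ are near. For $y\in f_b(F)$ and $y'\in f_{b'}(F)$ we then have $|f_{qv}(y)-f_{qv}(y')|\lesssim\alpha_1(q)re^{-\epsilon K/2}$. By Lemma \ref{lem:geom}(3), $|f_v(y)-f_v(y')|<r$ if $K$ is large. Thus all these sets $f_{vb}(F)$ lie in one ball of radius $r$. Comparing $\mu'$-masses and using \eqref{eq:identity}, we get
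\begin{equation}\label{eq:block}
\frac{\#\{b\mid(v,b)\text{ good},\ qvb\text{ near}\}}{\#\Theta^L}\le2e^{hK}r^{d-\epsilon}\le e^{-(\beta_0\chi_1-O(\epsilon))L}.
\end{equation}
Note that the set of good pairs depends on neither $q$ nor $\xi$.

\medskip\noindent\emph{Step 3: many blocks.}
Let $J$ be large. Write $u\in\Theta^{K+JL}$ as $vb_1\cdots b_J$, with $v\in\Theta^K$ and $b_j\in\Theta^L$. Call the index $j$ good if the $K$ elements of $\Theta$ preceding $b_j$ form a good pair with $b_j$. Let $\Gamma_0$ consist of those $u$ which have at least $(1-2\epsilon)J$ good indices and satisfy
\[
|\log\alpha_i(u)+\chi_iJL|\le\epsilon JL\qquad(i=1,2).
\]
Goodness of the indices is a stationary process with finite range of dependence. So by the law of large numbers, $\Gamma_0$ contains at least half of $\Theta^{K+JL}$. Let $\Gamma$ be the twisting family built on $\Gamma_0$. Its words have length $N=N_0(K+JL)+|a|$, and each $w\in\Gamma$ satisfies $\#\Gamma\cdot\phi^s(w)\ge e^{(h-\chi(s)-3\epsilon)JL}$. For small $\epsilon$ and large $J$, (1) now follows from \eqref{eq:aux} and Lemma \ref{lem:geom}(1).

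Let $q\in\cP$. Fix the set of good indices, for which there are at most $2^J$ choices, and reveal the blocks of $u$ in order. At each good index apply \eqref{eq:block}, with $q$ lengthened by the appropriate prefix of $u$. As we may assume $L\ge1/\epsilon$, the proportion of $w\in\Gamma$ for which $qw$ is near is at most
\[
2^{J+1}e^{-(\beta_0\chi_1-O(\epsilon))(1-2\epsilon)JL}\le\vartheta^\beta,\qquad\text{where }\vartheta=e^{-(\chi_1+2\epsilon)JL},
\]
provided $\epsilon$ is small. For large $J$ we also have $\alpha_1(qw)\ge\vartheta\alpha_1(q)$ for all $q\in\cP$ and $w\in\Gamma$.

Suppose now that $\rho\le\vartheta^k\alpha_1(q)$. If $v\in\Gamma^k$ and $f_{qv}(F)$ meets $B(\xi,\rho)$, then $qv$ is near. Applying the last proportion bound $k$ times gives $f_q\mu(B(\xi,\rho))\le\vartheta^{k\beta}$. Taking $k$ maximal proves (2), the case $\rho>\alpha_1(q)$ being trivial.
\end{proof}

\subsection{A measure on the target}

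Fix $s,\delta,\beta$ and $\Gamma$ as in Proposition \ref{prop:family}, and put
\[
t=\beta+\max\{s-1,0\}.
\]
Then $t<s$, and $t\to s$ as $\beta\to\min\{1,s\}$.

\begin{lemma}\label{lem:cylinder}
Every word $q$ can be extended by at most $N+j_0$ letters to a word $\tilde q$, whose length has any prescribed residue modulo $N$, such that for all balls $B$ of radius $\rho$,
\[
f_{\tilde q}\mu(B)\lesssim\Big(\frac\rho{\alpha_1(q)}\Big)^\beta\qquad\text{and}\qquad f_{\tilde q}\mu(B)\lesssim\frac{\rho^t}{\phi^s(q)}.
\]
\end{lemma}

\begin{proof}
Add fewer than $N$ letters to $q$ to adjust the residue, and then the word $c'$ of Lemma \ref{lem:positive}(2). The result $\tilde q$ satisfies $c\tilde q\in\cP$ for some $c$ of length $j_0$. Since $f_c$ is a contraction, Proposition \ref{prop:family}(2) for the word $c\tilde qv$ gives
\begin{equation}\label{eq:spread}
f_{\tilde qv}\mu(B)\lesssim\Big(\frac\rho{\alpha_1(q)\alpha_1(v)}\Big)^\beta\qquad(v\in\Gamma^k,\ k\ge0).
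\end{equation}
The case $k=0$ is the first estimate, and it implies the second when $s\le1$.

Let $s>1$ and $f_{\tilde q}\mu(B)>0$. As $\mu$ has no atoms, there is a longest $v\in\bigcup_{k\ge0}\Gamma^k$ such that $f_{\tilde qv}(F)$ carries all of $f_{\tilde q}\mu|_B$. Then $B$ meets $f_{\tilde qvw}(F)$ for two different $w\in\Gamma$. By Lemma \ref{lem:geom}(2) and supermultiplicativity of $\alpha_2$, we get $\alpha_2(q)\alpha_2(v)\lesssim\rho$. Also $\mu(f_v(F))\le\phi^s(v)$, by Proposition \ref{prop:family}(1). Using \eqref{eq:spread} and $\beta<1$,
\[
f_{\tilde q}\mu(B)\lesssim\alpha_1(v)\alpha_2(v)^{s-1}\frac{\rho^\beta}{\alpha_1(q)\alpha_1(v)}\lesssim\frac{\rho^{s-1+\beta}}{\alpha_1(q)\alpha_2(q)^{s-1}}.\qedhere
\]
\end{proof}

The next lemma replaces a Frostman measure on the target by a finite mixture of copies of $\mu$.

\begin{lemma}\label{lem:target}
Let $U\subset F$ be relatively open, with $\cH^s_\infty(U)>0$. There is a random word $q$, of non-random length with any prescribed residue modulo $N$, such that $f_q(F)\subset U$ and the measure $\eta=\EE[f_q\mu]$ satisfies
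\[
\eta(B(x,\rho))\lesssim\rho^t/\cH^s_\infty(U)\qquad(x\in\R^2,\ \rho>0).
\]
\end{lemma}

\begin{proof}
Write $K=1/\cH^s_\infty(U)$, so that $K\gtrsim1$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there is a probability measure $\eta_0$ with compact support in $U$ such that $\eta_0(B(x,\rho))\lesssim K\rho^s$ for all $x$ and $\rho$. Let $r<1$ be small. Let $\mathcal Q$ consist of the words $q$ with $\eta_0(f_q(F))>0$ for which $\alpha_1(q)\le r$, while no proper prefix satisfies this inequality. Then $\alpha_1(q)\asymp r$, and $f_q(F)\subset U$ if $r$ is small enough. Define
\[
\eta=\sum_{q\in\mathcal Q}\eta_0(f_q(F))\,f_{\tilde q}\mu .
\]
Appending independent uniform elements of $\Gamma$ to the words $\tilde q$ makes their lengths equal and does not change $\eta$. So $\eta$ has the required form.

Let $B$ be a ball of radius $\rho$. We may assume $\rho\le1$. Let $\mathcal Q_B$ be the set of $q\in\mathcal Q$ with $f_{\tilde q}\mu(B)>0$, and let $W$ be the union of the corresponding sets $f_q(F)$. Then $\diam W\lesssim\max\{r,\rho\}$. If $\rho\ge r$, we get $\eta(B)\le\eta_0(W)\lesssim K\rho^s$. So assume $\rho<r$. By Lemma \ref{lem:cylinder},
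\begin{equation}\label{eq:W}
\eta(B)\lesssim\eta_0(W)(\rho/r)^\beta .
\end{equation}
If $s\le1$, this is $\lesssim Kr^{s-\beta}\rho^\beta\le K\rho^t$.

Suppose that $s>1$ and $\#\mathcal Q_B\ge2$. Let $w$ be the longest common prefix of the words in $\mathcal Q_B$. None of these words is a prefix of another, so $B$ meets $f_{wi}(F)$ for two different letters $i$. Hence $\alpha_2(w)\lesssim\rho$. By Lemma \ref{lem:geom}(4), the set $W\subset f_w(F)$ is covered by $O(r/\rho)$ balls of radius $O(\rho)$. Thus $\eta_0(W)\lesssim Kr\rho^{s-1}$, and \eqref{eq:W} gives $\eta(B)\lesssim Kr^{1-\beta}\rho^t\le K\rho^t$.

Finally, suppose that $\mathcal Q_B=\{q\}$. By \eqref{eq:content}, $\eta_0(f_q(F))\lesssim K\phi^s(q)$. The second estimate of Lemma \ref{lem:cylinder} gives $\eta(B)\lesssim K\rho^t$.
\end{proof}

\subsection{The Cantor set, and the proof of Theorem \ref{thm:main}}

Consider finitely or countably many sequences $(U^i_n)_n$ of targets. Let $0<s<s_1$, where $s_1$ is less than all their critical exponents. We show that the intersection of the shrinking target sets has dimension at least $s$.

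For each $i$ the series diverges at $s_1$, so $e^{nP(s_1)}\cH^{s_1}_\infty(U^i_n)\ge n^{-2}$ for infinitely many $n$. In particular $P(s_1)\ge0$. Put $\delta=(P(s)-P(s_1))/2$, choose $0<\beta<\min\{1,s\}$, and let $\Gamma$ and $t$ be as above. By Proposition \ref{prop:family}(1),
\[
g:=h-\chi(t)\ge h-\chi(s)\ge N(P(s_1)+\delta).
\]
Hence for each $i$ there is an infinite set $\mathcal N_i$ of times, within one residue class modulo $N$, along which
\begin{equation}\label{eq:times}
e^{gn/N}\cH^s_\infty(U^i_n)\to\infty .
\end{equation}
Let $i(1),i(2),\dots$ run through every index infinitely often.

\subsubsection*{Definition of the random point}

We construct a random infinite word $q_0w_1q_1w_2q_2\cdots$ from independent pieces of non-random lengths. Write $u_k=q_0w_1q_1\cdots q_{k-1}$. We arrange that $|u_k|$ lies in the residue class of $\mathcal N_{i(k)}$, beginning with any fixed word $q_0$ of suitable length.

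Given $|u_k|$, choose a large $n_k\in\mathcal N_{i(k)}$ and put
\[
m_k=(n_k-|u_k|)/N,\qquad r_k=\bar\alpha^{m_k}.
\]
Let $w_k$ be uniform in $\Gamma^{m_k}$. Let $q_k$ and $\eta_k$ be given by Lemma \ref{lem:target} for the target $U^{i(k)}_{n_k}$, with the residue required for the next stage. Let $x\in F$ be the point coded by the infinite word. Then $E^{n_k}(x)\in f_{q_k}(F)\subset U^{i(k)}_{n_k}$ for every $k$, so $x$ belongs to all the shrinking target sets.

\subsubsection*{Conditions on $(n_k)$}

By Lemma \ref{lem:target} and \eqref{eq:times}, for large $n_k$ we have $\eta_k(B)\le e^{gm_k}\rho^t$ for all balls $B$ of any radius $\rho$. We take $n_k$ so large that Proposition \ref{prop:pull} applies with the exponent $t$, with $\epsilon=2^{-k-2}$ and with $\Lambda=k$. This is possible because the threshold in that proposition does not depend on the measure. We obtain $\eta_k'\le\cT^{m_k}\eta_k$, of mass at least $1-2^{-k-2}$, such that
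\[
\eta'_k(B)\le e^{2^{-k}m_k}\rho^t\qquad\text{for }\rho\ge e^{-km_k}.
\]
For smaller $\rho$ we use the bound $\cT^{m_k}\eta_k(B)\le e^{O(m_k)}\rho^t$, which holds because the maps are bi-Lipschitz. Together these give a constant $C$, independent of $k$, with
\begin{equation}\label{eq:stagek}
\eta_k'(B)\le\rho^{t-C/k}\qquad\text{for all }\rho\le r_k .
\end{equation}
There is also $C_k$, depending only on $|u_k|$, such that $F\cap f_{u_k}^{-1}(B')$ is covered by $C_k$ balls of radius $\rho$ whenever $B'$ has radius $(1+\diam F)\rho$. Our last requirement is that $r_k<r_{k-1}$ for $k\ge2$, and that $2C_k\le r_k^{-1/k}$.

\subsubsection*{Measures of balls}

Continue $w_{k+1}$ by an infinite sequence of fresh independent uniform elements of $\Gamma$, and let $y_k$ be the point so coded. It has law $\mu$. Thus $z_k=f_{w_kq_k}(y_k)$ has law $\cT^{m_k}\eta_k$, and it is independent of $u_k$. The codings of $x$ and $f_{u_k}(z_k)$ agree up to the end of $w_{k+1}$, so
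\[
|x-f_{u_k}(z_k)|\le r_{k+1}\diam F .
\]
Let $A_k$ be the set where the density of $\eta'_k$ with respect to $\cT^{m_k}\eta_k$ is at least $\frac12$. Then $\PP(z_k\notin A_k)\le2^{-k-1}$. So the event $\mathcal G$ that $z_k\in A_k$ for all $k\ge1$ has probability at least $\frac12$.

Let $B$ be a ball of radius $\rho\in(r_{k+1},r_k]$, and condition on $u_k$. If $x\in B$, then $z_k$ lies in one of $C_k$ fixed balls of radius $\rho$. By \eqref{eq:stagek},
\[
\PP(\mathcal G\text{ and }x\in B)\le\PP(z_k\in A_k\text{ and }x\in B)\le2C_k\rho^{t-C/k}\le\rho^{t-(C+1)/k}.
\]
The mass distribution principle, applied to the law of $x$ on $\mathcal G$, shows that the intersection has dimension at least $t$. Let $t\to s$. Together with Section \ref{sec:upper}, this proves Theorem \ref{thm:main}.\qed

\section{Balls and cylinders}\label{sec:balls}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
The upper bound follows from Theorem \ref{thm:main} and \eqref{eq:content}. Suppose that $\sum_ne^{nP(s_1)}\phi^{s_1}(q_n)=\infty$, and let $0<s<s_1$. Then $P(s)>P(s_1)\ge0$. Lemma \ref{lem:cylinder} gives $\cH^t_\infty(f_{q_n}(F))\gtrsim\phi^s(q_n)\ge\phi^{s_1}(q_n)$, with $t<s$ as close to $s$ as we like. So the series of Theorem \ref{thm:main} diverges at $t$.
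\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
(1) We have $\cH^s_\infty(B(z,r)\cap F)\le(2r)^s$, so the series converges for $s>s(\tau)$. Now let $0<\beta<s<\min\{1,s(\tau)\}$. For small $r$, the ball $B(z,r)$ contains a set $f_q(F)$ with $\alpha_1(q)\asymp r$. Lemma \ref{lem:cylinder} gives $\cH^\beta_\infty(B(z,r)\cap F)\gtrsim r^\beta$. Since $P(\beta)>\tau\beta$, the series diverges at $\beta$.

(2) Let $d$ be the dimension of $\nu$. Take $0<s<s(\tau)$, and $\epsilon>0$ with $s<d-\epsilon$ and $P(s)>\tau(s+2\epsilon)$. Up to a null set, $F$ is a countable union of Borel sets $A$ on which $\nu(B(x,\rho))\le C_A\rho^{d-\epsilon}$ for all $\rho$. By the density theorem, almost every $z\in A$ satisfies $\nu(A\cap B(z,r))\ge r^{d+\epsilon}$ for all small $r$. A subset of $A\cap B(z,r)$ of diameter $\rho$ has measure $O(C_A\rho^sr^{d-\epsilon-s})$. Hence $\cH^s_\infty(B(z,r)\cap F)\gtrsim r^{s+2\epsilon}/C_A$, and the series diverges at $s$. Let $s\uparrow s(\tau)$ along a sequence.

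(3) If $z$ is exceptional, the series converges at some rational $s\in(0,s(\tau))$. Then $\cH^s_\infty(B(z,r_n)\cap F)\le e^{-nP(s)}$ for large $n$. As $P(s)>\tau s$ and $-\frac1n\log r_n\to\tau$, there are rationals $\epsilon,r_0>0$ with
\[
\cH^s_\infty(B(z,r)\cap F)<r^{s+\epsilon}\qquad\text{for all }r\le r_0 .
\]
Let $A$ be the set of $z\in F$ with this property, for given $s,\epsilon,r_0$. A subset of $A$ of small diameter $\rho$ has a cover with $\sum_j(\diam V_j)^s\le(2\rho)^{s+\epsilon}\le\rho^s/2$. Apply this again to each $A\cap V_j$, and iterate. We obtain $\cH^s(A)=0$. The exceptional set lies in a countable union of such sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PU}]
Let $x_*=1+c/(1-\lambda)$. The maps preserve $\Omega=[0,x_*]\times[0,1]$, and they contract a norm which gives sufficient weight to $y$. The sets $f_0(F)$ and $f_1(F)$ could meet only on the line $y=\frac12$. Their only points on it have abscissae $\lambda x_*>\frac12$ and $1-\lambda<\frac12$, so strong separation holds.

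For small $\epsilon$, both linear parts are positive in the basis $(1,\pm\epsilon)$. An invariant line field as in (B) is never horizontal, so it is vertical at the fixed point $0$ of $f_0$. By continuity and the relation $L(z)=(Df_0)^{-n}L(f_0^n(z))$, it is vertical everywhere. But $Df_1$ does not preserve the vertical direction. Hence (B) holds.

We have $\alpha_1(w)\asymp\lambda^{|w|}$ and $\alpha_2(w)\asymp2^{-|w|}$. So $P(s)=\log2+s\log\lambda$ for $s\le1$, and $P(s)=\log\lambda+(2-s)\log2$ for $s\ge1$. Parts (1) and (3) follow from Theorem \ref{thm:balls} with $\tau=-\log\gamma$.

For (2), a point of $F$ outside $f_0^j(F)$ has abscissa at least $(1-\lambda)\lambda^{j-1}$. So $B(0,\gamma^n)\cap F$ lies between two sets $f_0^j(F)$ with $j=n\log\gamma/\log\lambda+O(1)$. By Theorem \ref{thm:cyl}, $d(0)$ is the root of
\[
\log2+\Big(1+\frac{\log\gamma}{\log\lambda}\Big)\big(\log\lambda-(s-1)\log2\big)=0,
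\]
since this root exceeds $1$ when $2\lambda\gamma>1$. Solving for $s$ gives the stated value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Allen and B.~B\'ar\'any. On the Hausdorff measure of shrinking target sets on self-conformal sets. \emph{Mathematika}, 67:807--839, 2021.

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman and A.~Rapaport. Hausdorff dimension of planar self-affine sets and measures. \emph{Invent. Math.}, 216:601--659, 2019.

\bibitem{BR} B.~B\'ar\'any and M.~Rams. Shrinking targets on Bedford--McMullen carpets. \emph{Proc. Lond. Math. Soc. (3)}, 117:951--995, 2018.

\bibitem{BT} B.~B\'ar\'any and S.~Troscheit. Dynamically defined subsets of generic self-affine sets. \emph{Nonlinearity}, 35:4986--5013, 2022.

\bibitem{BH} T.~B\'enard and W.~He. Multislicing and effective equidistribution for random walks on some homogeneous spaces. arXiv:2409.03300.

\bibitem{CSWZ} A.~Cohen, P.~Shmerkin, H.~Wang and D.~Zakharov. Spread-out Furstenberg sets II: general configurations and fractal restricted projections. arXiv:2610.13682.

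\bibitem{EK} M.~Einsiedler and A.~Katok. Invariant measures on $G/\Gamma$ for split simple Lie groups. \emph{Comm. Pure Appl. Math.}, 56:1184--1221, 2003.

\bibitem{Fal} K.~J. Falconer. The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{He} Y.~He. A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation. arXiv:2508.03359.

\bibitem{HV95} R.~Hill and S.~Velani. The ergodic theory of shrinking targets. \emph{Invent. Math.}, 119:175--198, 1995.

\bibitem{HV97} R.~Hill and S.~Velani. Metric Diophantine approximation in Julia sets of expanding rational maps. \emph{Publ. Math. IH\'ES}, 85:193--216, 1997.

\bibitem{HV99} R.~Hill and S.~Velani. The shrinking target problem for matrix transformations of tori. \emph{J. London Math. Soc. (2)}, 60:381--398, 1999.

\bibitem{HS} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math. (2)}, 175:1001--1059, 2012.

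\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B.~Li. Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory. arXiv:2610.19546.

\bibitem{JK} T.~Jordan and H.~Koivusalo. Hausdorff dimension of shrinking targets on Przytycki--Urba\'nski fractals. arXiv:2504.17498.

\bibitem{Kit} S.~Kittle. Absolutely continuous self-similar measures with exponential separation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 57, 2024.

\bibitem{KR} H.~Koivusalo and F.~A. Ram\'irez. Recurrence to shrinking targets on typical self-affine fractals. \emph{Proc. Edinb. Math. Soc. (2)}, 61:387--400, 2018.

\bibitem{KRams} H.~Koivusalo and M.~Rams. Mass transference principle: from balls to arbitrary shapes. \emph{Int. Math. Res. Not.}, 2021(8):6315--6330.

\bibitem{LPTX} J.~Li, W.~Pan, Y.~Tong and D.~Xu. Dimensions of surface repellers and attractors of non-linear planar IFSs. arXiv:2608.30744.

\bibitem{Mat} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

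\bibitem{MS} I.~D. Morris and P.~Shmerkin. On equality of Hausdorff and affinity dimensions, via self-affine measures on positive subsystems. \emph{Trans. Amer. Math. Soc.}, 371:1547--1582, 2019.

\bibitem{OS} T.~Orponen and P.~Shmerkin. Spread-out Furstenberg sets I: the sticky case. arXiv:2610.13677.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski. On the Hausdorff dimension of some fractal sets. \emph{Studia Math.}, 93:155--186, 1989.

\end{thebibliography}

\end{document}
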